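# Minimal dominating sets and minimal transversals: a proof by distributivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kanté, Limouzy, Mary and Nourine proved that enumerating the minimal dominating sets of a graph, even a co-bipartite one, is equivalent to enumerating the minimal transversals of a hypergraph. We derive this from one application of the distributive law, which replaces their case analysis of a minimal dominating set. Their equivalences for total and connected domination follow together from three short implications. The proofs use no outside results.

## 1. The theorem and its history

A hypergraph $H$ consists of a finite set $V$ and a finite family $(e_i)_{i\in I}$ of subsets of $V$, called edges. We take $I$ disjoint from $V$. A *transversal* is a set that meets every edge, and $\operatorname{tr}(H)$ is the family of inclusion-minimal transversals. These are subsets of $V$. Repeated and empty edges are allowed. This does not change the enumeration problem, since repetitions can be deleted and an empty edge leaves no transversal.

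A set $X$ of vertices of a graph $G$ is:

- *dominating* if it meets every closed neighbourhood $N[v]$;
- *total dominating* if it meets every open neighbourhood $N(v)$;
- *connected dominating* if it is dominating and $G[X]$ is connected.

Write $\mathcal D(G)$ for the family of minimal dominating sets. A graph is *co-bipartite* if its vertices can be partitioned into two cliques. It is *split* if they can be partitioned into a clique and an independent set.

The problems Trans, Dom, TDom and CDom ask for a list, without repetition, of the minimal transversals and of the minimal dominating, total dominating and connected dominating sets, respectively. An algorithm is *output-polynomial* if its running time is polynomial in the combined size of its input and output. Write $P\preceq Q$ if such an algorithm for $Q$ yields one for $P$. Two problems are *equivalent* if this holds in both directions.

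**Theorem** (Kanté, Limouzy, Mary and Nourine [1]).

**(A)** *Trans, Dom and Dom(co-bipartite) are equivalent.*

**(B)** *They are also equivalent to TDom, TDom(split) and CDom(split).*

Part (A) is the main theorem of [1]. Part (B) completes the list of equivalences in its abstract.

### Previous work

The reductions Dom $\preceq$ Trans and TDom $\preceq$ Trans are immediate: take the neighbourhoods as edges. The first is folklore, and [1] credits the second to Thomassé and Yeo [3]. The result on CDom(split) first appeared in [2].

The substance of (A) is Trans $\preceq$ Dom(co-bipartite). The simplest proof I know of is the original one [1, Lemmas 10 and 11, Theorem 12]. Later papers use related incidence graphs for other purposes, such as controlling treewidth [4] and enumerating redundant and irredundant sets [5]. Kobayashi, Kurita and Wasa [6] recently showed that Trans has no output-polynomial algorithm under the Exponential Time Hypothesis. The theorem transfers that conclusion to all five graph problems.

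### What is new

The theorem and the two graphs used below are due to [1, 2]. The translation between transversals and monotone Boolean formulas is standard [7]. The contribution is a simpler correctness proof.

- For (A), we compute the family of **all** dominating sets by a single identity. Its minimal members can then be read off.
- For (B), one argument treats total and connected domination together.

The original proof is already elementary, so the saving is modest in absolute terms. Section 4 lists the steps removed. It also shows that, for reductions of this kind, the co-bipartite graph itself cannot be made smaller in general. The complete proof of the theorem is in Sections 2 and 3.

## 2. Proof of (A)

Since Dom(co-bipartite) $\preceq$ Dom $\preceq$ Trans, it suffices to prove Trans $\preceq$ Dom(co-bipartite).

Let $H$ have at least one edge, as otherwise $\operatorname{tr}(H)=\{\varnothing\}$. Add to $V$ a vertex $z$ lying in no edge. This does not change $\operatorname{tr}(H)$. Let $G$ be the graph on $V\cup I$ in which $V$ and $I$ are cliques, and $x\in V$ is adjacent to $i\in I$ exactly when $x\in e_i$. Thus

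$$
N[x]\supseteq N[z]=V\quad(x\in V),\qquad\qquad N[i]=I\cup e_i\quad(i\in I).
$$

For $X\subseteq V\cup I$, write $[A]$ for the statement "$X$ meets $A$". By distributivity, and because $[e_i]$ implies $[V]$,

$$
X\text{ dominates }G
\iff [V]\wedge\bigwedge_{i\in I}\bigl([I]\vee[e_i]\bigr)
\iff \bigl([V]\wedge[I]\bigr)\vee\bigwedge_{i\in I}[e_i].
\tag{1}
$$

Let $\mathcal P=\{\{x,i\}:x\in V,\ i\in I\}$. By (1), the dominating sets are exactly the sets containing a member of $\mathcal P\cup\operatorname{tr}(H)$. So $\mathcal D(G)$ consists of the minimal members of this union. A minimal transversal lies in $V$ and therefore contains no member of $\mathcal P$. Hence

$$
\operatorname{tr}(H)\subseteq\mathcal D(G)\subseteq\operatorname{tr}(H)\cup\mathcal P.
\tag{2}
$$

To list $\operatorname{tr}(H)$, list $\mathcal D(G)$ and discard the sets that meet $I$. The graph is built in polynomial time, and at most $|V|\,|I|$ pairs are discarded. An output-polynomial algorithm for Dom(co-bipartite) therefore gives one for Trans. ∎

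## 3. Proof of (B)

For any hypergraph $H$, let $S(H)$ be the graph on $V\cup I$ in which $V$ is a clique and $N(i)=e_i$ for every $i\in I$. The graphs of this form are exactly the split graphs.

**Lemma.** *For $X\subseteq V\cup I$ with $|X|\ge2$, the following are equivalent:*

*(a) $X$ meets every edge of $H$;*

*(b) $X$ is a connected dominating set of $S(H)$;*

*(c) $X$ is a total dominating set of $S(H)$.*

*Proof.* (a)⇒(b). The clique $X\cap V$ is nonempty, because either $X$ meets an edge or $I=\varnothing$. It thus dominates $V$, and it dominates $I$ by (a). Any set containing a dominating clique is connected and dominating.

(b)⇒(c). A connected graph on at least two vertices has no isolated vertex.

(c)⇒(a). Each edge $e_i$ is an open neighbourhood. ∎

All three properties are preserved by adding vertices, so minimality is tested by deleting one vertex at a time. By the lemma, the three problems have the same minimal solutions of size at least 3.

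To solve one of them using another, first find the required solutions of size at most 2 by brute force. Then run the given algorithm and discard its outputs of size at most 2. Only $O((|V|+|I|)^2)$ sets are tested or discarded. This proves the first two reductions in

$$
\text{Trans}\preceq\text{CDom(split)}\preceq\text{TDom(split)}\preceq\text{TDom}\preceq\text{Trans},
$$

and the last two are immediate. ∎

**Remark.** Each reduction above does polynomial preprocessing, runs the given algorithm once, and discards polynomially many outputs without storing them. So the equivalences also hold for incremental polynomial time and for polynomial delay, with or without a requirement of polynomial space.

## 4. Comparison with the original proof

Nothing in this section is needed for the theorem.

### The steps removed

The proof of (A) in [1] makes the following deductions.

1. Every transversal dominates the graph.
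2. A minimal dominating set that meets $I$ is a pair.
3. A minimal dominating set that avoids $I$ also avoids the extra vertex. This uses the characterisation of minimality by private neighbours.
4. Such a set is a transversal, and it is a minimal one by step 1.
5. Conversely, every minimal transversal is a minimal dominating set. This easy step is used but left implicit.

Identity (1) replaces these five deductions and gives both inclusions in (2) at once. Step 3 has no counterpart: $z$ is an ordinary vertex of the hypergraph, and we never ask whether a solution contains it. Private neighbours are not needed.

For (B), [1] gives two separate proofs. The one for total domination (Lemma 15) first removes the vertices that lie in every edge. The one for connected domination (Proposition 30) cites a structural result on split graphs. The lemma in Section 3 replaces both proofs and needs neither ingredient.

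### Why the graph is kept

One might hope to simplify the construction as well. The following example shows that, if minimal transversals are to appear unchanged as minimal dominating sets of a co-bipartite graph, then the incidence graph, the unwanted pairs and an additional vertex are all unavoidable in general.

**Proposition.** *Let $n\ge4$ be even. Let $H$ have as edges all $m=\binom n2$ pairs from an $n$-set $V$, so that $\operatorname{tr}(H)$ consists of the $n$ sets $V\setminus\{x\}$. Let $G'$ be any co-bipartite graph with $\operatorname{tr}(H)\subseteq\mathcal D(G')$. Then:*

1. *$G'$ contains the graph $G-z$ of Section 2 as an induced subgraph;*
2. *$G'$ has at least $nm$ minimal dominating sets outside $\operatorname{tr}(H)$;*
3. *if $G'$ has only $n+m$ vertices, then $|\mathcal D(G')|\ge(n-1)(n-3)\cdots3\cdot1$.*

*Proof.* Partition the vertices of $G'$ into cliques $A$ and $B$. Any pair with one vertex in each clique dominates, so a minimal dominating set of size at least 3 lies in one clique. The sets $V\setminus\{x\}$ have size at least 3 and pairwise intersect, so we may assume $V\subseteq A$.

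Let $e=\{x,y\}$ be an edge of $H$. The nonempty set $V\setminus e$ dominates $A$. It does not dominate $G'$, since $V\setminus\{x\}$ is minimal. Hence some $b_e\in B$ has no neighbour in $V\setminus e$. Both $V\setminus\{x\}$ and $V\setminus\{y\}$ dominate $b_e$, so $N(b_e)\cap V=e$. In particular the vertices $b_e$ are distinct, which proves 1.

Each pair $\{v,b_e\}$ with $v\in V$ dominates $G'$. The set $\{v\}$ does not, being a proper subset of a minimal dominating set. The set $\{b_e\}$ does not dominate $V\setminus e$. This proves 2.

If there are no further vertices, each perfect matching $M$ on $V$ gives a dominating set $\{b_e:e\in M\}$. It is minimal, because deleting $b_e$ leaves the ends of $e$ undominated. Counting perfect matchings proves 3. ∎
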